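\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\veps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title{Optimal rates of convergence for empirical risk minimization regularized by the graph total variation}
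\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the binary classifier obtained by minimizing the empirical risk plus $\lambda$ times the total variation on a proximity graph with length scale $\veps$, and extending the minimizer by the nearest neighbor rule. The features lie on an unknown $d$-dimensional manifold or domain, the decision boundary is twice differentiable, and the label bias grows linearly away from it. For $d\le4$ we prove that the classifier attains the minimax excess risk $n^{-4/(d+5)}$, with no logarithmic loss, and that it locates the decision boundary at the minimax uniform rate $(\log n/n)^{2/(d+5)}$. For $d\ge5$ its excess risk is $n^{-2/d}$ up to logarithms, which no nearest neighbor extension of any labeling can improve. These rates are reached when $\lambda$ is a constant multiple of $\veps$, at the edge of the overfitting regime. The proof obtains a mean value inequality for the random minimal cut by bending the point cloud as one bends a thin plate.
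\end{abstract}
\maketitle

\section{Introduction}

In binary classification one observes features $\x_1,\dots,\x_n$ with noisy labels $\y_1,\dots,\y_n\in\{0,1\}$, and wants to predict the label of a new feature. A natural procedure is to join nearby features by edges and to look for a labeling of the graph that agrees with most of the observations while cutting few edges. The procedure needs no model for the support of the data or for the shape of the classes, and its optimization problem is solved exactly by one minimum cut. Methods of this type go back to \cite{GPS} in imaging and to \cite{BC} in learning.

Garc\'ia Trillos and Murray \cite{GTM1}, building on \cite{GTS}, described the large sample behavior of this procedure in terms of the length scale $\veps$ of the graph and the regularization parameter $\lambda$. For well connected graphs, the minimizer reproduces the noisy labels if $\lambda\ll\veps$, and it converges to the Bayes classifier if $\veps\ll\lambda\ll1$. Their proof is by compactness and gives no rate. Among the directions they propose are rates of convergence, starting with a quadratic variant of the problem, and data on manifolds. The basic statistical question behind their work is thus: how good is the graph cut classifier, compared with the best possible one?

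The benchmark comes from the work of Mammen and Tsybakov \cite{MT,Ts04}. Suppose that the decision boundary is of class $C^2$ and that the label bias grows linearly with the distance to it. Then the minimax excess risk in dimension $d$ is $n^{-4/(d+5)}$. The classical estimators that attain such rates minimize over a sieve or a wavelet parametrization of smooth boundaries \cite{MT,Ts04,TvdG}. Lipschitz continuity of the regression function \cite{AT}, or first order regularity of the boundary \cite{SN}, gives only $n^{-2/(d+2)}$. A perimeter penalty on classification trees is analyzed in \cite{ZLD}, also with a rate corresponding to first order regularity.

For graph based methods, optimal rates are known when the regularizer is quadratic \cite{GTM2,GBT}. For regression with the graph total variation, the results of \cite{PSCW,YP,HGT} give a squared error of $n^{-1/d}$ up to logarithms. This is optimal over functions of bounded variation, but does not benefit from the smoothness of a boundary. Rates for Cheeger cuts, with no claim of optimality, are proved in \cite{GTMT}. We know of no earlier result showing that a minimum cut on a data cloud recovers a curved decision boundary at the optimal rate.

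In this paper we prove such a result for the functional of \cite{GTM1}, without modifying it. Although the regularizer is of first order, the classifier takes full advantage of two derivatives of the boundary, for as long as the optimal accuracy is coarser than the spacing of the data.

\subsection{Set-up}\label{sec:setup}

Let $d\ge2$. The feature space $D\subset\R^m$ is either a compact $d$-dimensional $C^2$ submanifold without boundary, or a bounded Lipschitz domain, in which case $m=d$. In both cases the volume of $D\cap B(x,r)$ is comparable to $r^d$ for $x\in D$ and $r\le1$. We write $\nabla_D$ for the tangential gradient.

The pairs $(\x_i,\y_i)$ are i.i.d. The features have law $\nu$, with density $\rho$ with respect to the volume of $D$, and $\mu(x):=\Prob(\y=1\,|\,\x=x)$. The risk of $u:D\to[0,1]$ is $R(u):=\E|u(\x)-\y|$. It is minimized by the Bayes classifier $u_B:=\1_{\{\mu\ge1/2\}}$, and
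\begin{equation}\label{excess}
R(u)-R(u_B)=\int_D|2\mu-1|\,|u-u_B|\,d\nu .
\end{equation}
For $M\ge1$, let $\mathfrak P(M)$ be the class of distributions with the following properties.
\begin{itemize}
\item[\textbf{(A1)}] $M^{-1}\le\rho\le M$, and $\rho$ is $M$-Lipschitz.
\item[\textbf{(A2)}] There is $\varphi\in C^2(\R^m)$ with $|\varphi|,|\nabla\varphi|,|\nabla^2\varphi|\le M$ such that $|\nabla_D\varphi|\ge M^{-1}$ on the set $\{x\in D:|\varphi(x)|\le M^{-1}\}$. If $D$ is a domain, this set is at distance at least $M^{-1}$ from $\partial D$.
\item[\textbf{(A3)}] $1-2\mu$ has the sign of $\varphi$, and $M^{-1}|\varphi|\le|1-2\mu|\le M|\varphi|$ on $D$.
\end{itemize}
The decision boundary is $\Sigma:=\{x\in D:\varphi(x)=0\}$. Where $|\varphi|\le M^{-1}$, the distance to $\Sigma$ is comparable to $|\varphi|$. Moreover $\nu(\{|\varphi|\le s\})\le Cs$. Notice that $\mu$ need not be continuous.

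The kernel is $\eta(r)=\omega(r^2)$, where
\begin{itemize}
\item[\textbf{(K)}] $\omega\in C^2([0,\infty))$ is non-increasing, positive on $[0,1)$ and zero on $[1,\infty)$.
\end{itemize}
An example is $\eta(r)=(1-r^2)_+^3$. For a real function $u$ on the cloud, with $u_i:=u(\x_i)$, the regularized empirical risk of \cite{GTM1} is
\begin{equation}\label{Rn}
R_{n,\lambda}(u):=\frac{\lambda}{n^2\veps^{d+1}}\sum_{i,j}\eta\Big(\frac{|\x_i-\x_j|}{\veps}\Big)|u_i-u_j|+\frac1n\sum_i|u_i-\y_i| .
\end{equation}
Distances are those of $\R^m$. The Voronoi extension $u^V$ gives each $x\in D$ the value of $u$ at a nearest sample point. Minimizers and nearest points need not be unique, so we work with the set of all points that could be misclassified:
\[
\cW:=\{x\in D:\ u^V(x)\ne u_B(x)\text{ for some minimizer $u$ of $R_{n,\lambda}$ and some choice of nearest point}\}.
\]

\subsection{Main results}

Define
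\begin{equation}\label{epsn}
\veps_n:=\begin{cases}n^{-2/(d+5)}&\text{if }2\le d\le4,\\ n^{-1/d}(\log n)^6&\text{if }d\ge5.\end{cases}
\end{equation}

\begin{theorem}\label{main}
There is $\kappa_0=\kappa_0(D,\eta,M)$ such that for every $\kappa\ge\kappa_0$ there are $C$ and $n_0$, depending only on $D,\eta,M,\kappa$, with the following property. Suppose that
\[
n\ge n_0,\qquad \veps_n\le\veps\le(\log n)^{-2},\qquad\lambda=\kappa\veps,
\]
and that the distribution of the data belongs to $\mathfrak P(M)$.
\begin{enumerate}
\item We have $\E\,\nu(\cW)\le C\veps$ and $\E\int_{\cW}|2\mu-1|\,d\nu\le C\veps^2$. In particular, for $\veps=\veps_n$, any minimizer $u_n^*$ of \eqref{Rn} satisfies
\[
\E R(u_n^{*V})-R(u_B)\le\begin{cases}Cn^{-4/(d+5)}&\text{if }d\le4,\\ Cn^{-2/d}(\log n)^{12}&\text{if }d\ge5.\end{cases}
\]
\item If also $\veps\ge(\log n/n)^{2/(d+5)}$, then with probability at least $1-1/n$ every point of $\cW$ lies within distance $C\veps$ of $\Sigma$.
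\end{enumerate}
\end{theorem}

The second theorem shows that these rates cannot be improved. Its first two parts are of a classical type \cite{MT,Ts09}. We prove them because $\mathfrak P(M)$ is smaller than the classes usually considered.

\begin{theorem}\label{lower}
If $M$ is large enough in terms of $D$, there is $c>0$ such that the following hold for all large $n$ and every classifier $\hat u:D\to[0,1]$ constructed from the data.
\begin{enumerate}
\item For some distribution in $\mathfrak P(M)$, $\ \E R(\hat u)-R(u_B)\ge cn^{-4/(d+5)}$.
\item For some distribution in $\mathfrak P(M)$, with probability at least $1/2$ there is $x\in D$ with $\hat u(x)\ne u_B(x)$ and $\dist(x,\Sigma)\ge c(\log n/n)^{2/(d+5)}$.
\item If $\hat u$ is the Voronoi extension of a function on the cloud, then for some distribution in $\mathfrak P(M)$, $\ \E R(\hat u)-R(u_B)\ge cn^{-2/d}$.
\end{enumerate}
These distributions can be taken with $\rho$ constant and $\mu$ $M$-Lipschitz.
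\end{theorem}

Thus the graph cut classifier is minimax optimal for $d\le4$, both in excess risk and in the uniform location of the boundary. It is minimax optimal up to logarithms for $d=5$, where the two exponents coincide. For $d\ge6$ it is optimal up to logarithms among all classifiers that label the cloud and then extend by nearest neighbors, and no such classifier is minimax. In every dimension it improves on $n^{-2/(d+2)}$, and the exponents do not depend on the ambient dimension $m$.

\begin{remark}
The optimal tuning $\lambda=\kappa\veps$ lies between the overfitting and consistency regimes of \cite{GTM1}. The following heuristic explains the exponent. Moving a piece of the boundary of width $\ell$ through a height $h$ costs $\lambda h^2\ell^{d-3}$ in perimeter and $h^2\ell^{d-1}$ in risk, and gains $(h\ell^{d-1}/n)^{1/2}$ from the noise. Curvature causes a bias of order $\lambda$. These effects balance at $h=\lambda=\ell^2=n^{-2/(d+5)}$.
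\end{remark}

\subsection{Discussion and future work}

The usual way to analyze a penalized estimator is to compare its energy with that of the truth. This loses too much here. When $\lambda=\kappa\veps$, a labeling can gain an energy of order $\veps$ by following the noise in a layer of thickness $\veps$ around $\Sigma$, whereas we need an accuracy of $\veps^2$. Replacing the graph energy by its mean also loses too much. Our proof never computes the minimal energy, and has three ingredients.

First, we absorb the label noise into the geometry by shifting the height of each point according to its label. Flat fronts in the shifted height are then almost calibrated. Calibrations of nonlocal perimeters by foliations are due to Cabr\'e \cite{Ca} and Pagliari \cite{Pa}, and barriers corrected by the label noise appear in \cite{GTM2} for the graph Laplacian.

Second, we confine the cut between two parallel obstacles and deform the cloud in a way that almost preserves its law. By concentration, this almost preserves the minimal energy. The idea of controlling a random minimal surface by shifting its environment, one scale at a time, is taken from Dembin, Elboim, Hadas and Peled \cite{DEHP,DEP}; see also \cite{OPW}, and \cite{HN} for the use of isotropy. The shift argument of \cite{DEHP,DEP} rests on an exactly quadratic surface energy, which a graph cut does not have. We replace the vertical shift by the Kirchhoff--Love displacement of plate theory \cite{Ci}. To first order this displacement is locally a rigid motion, so only second derivatives of its profile affect the energy. The outcome is a mean value inequality for the height of the cut.

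Third, the mean value inequality shows that the cut does not touch the upper obstacle. This gives a local barrier, which we slide towards $\Sigma$. Obstacle problems play a related role in stochastic homogenization \cite{CSW}.

Several questions remain. We do not know whether the logarithms are needed when $d\ge5$, or whether for $d\ge6$ another extension of the minimizer is more accurate than the Voronoi extension. Our proof uses the smoothness of $\eta$ and does not cover the indicator kernel. We also do not treat other margin exponents, or decision boundaries that meet $\partial D$.

\subsection{Outline}
Section \ref{sec:prelim} contains preliminary results, including a rough localization of the minimizers. In Section \ref{sec:barrier} we construct the local barrier, which is the core of the paper. Theorem \ref{main} is proved in Section \ref{sec:proof} and Theorem \ref{lower} in Section \ref{sec:lower}.

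\section{Preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive constants that may change from line to line. Under the assumptions of Theorem \ref{main} we have, for large $n$,
\begin{equation}\label{degree}
n\veps^d\ge(\log n)^{4d+10},\qquad A:=n\veps^{(d+5)/2}\ge1 .
\end{equation}

\subsection{Reduction to cuts}\label{sec:cuts}

By truncation, a minimizer $u$ of \eqref{Rn} takes values in $[0,1]$. Then $R_{n,\lambda}(u)=\int_0^1R_{n,\lambda}(\1_{\{u>s\}})\,ds$, so $\1_{\{u>s\}}$ is a minimizer for almost every $s\in(0,1)$; compare \cite{CE}. Hence, if $u_i>0$, some $\{0,1\}$-valued minimizer equals $1$ at $\x_i$. We call such functions \emph{binary}, and refer to the points where they equal $1$ and $0$ as their \emph{ones} and \emph{zeros}.

The problem is symmetric under $(u,\y,\mu,\varphi)\mapsto(1-u,1-\y,1-\mu,-\varphi)$. It is therefore enough to control the ones of binary minimizers in $\{\varphi>0\}$. Put $\sigma_i:=2\y_i-1$ and $\eta_{ij}:=\eta(|\x_i-\x_j|/\veps)$. For binary $u$ and $\lambda=\kappa\veps$, the quantity $nR_{n,\lambda}(u)$ equals, up to a constant,
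\begin{equation}\label{cutenergy}
\frac{\kappa}{n\veps^d}\sum_{i,j}\eta_{ij}|u_i-u_j|-\sum_i\sigma_iu_i .
\end{equation}
Any energy $F$ of this form is submodular: $F(u\vee v)+F(u\wedge v)\le F(u)+F(v)$.

\subsection{Poisson processes}

\begin{lemma}\label{poisson}
Let $\cP,\cP'$ be Poisson processes with finite intensity measures $\Lambda,\Lambda'$, and suppose that $\Lambda$ has mass at most $m_0$. Let $G$ be a measurable function of finite configurations that changes by at most $1$ when a point is added.
\begin{enumerate}[(i)]
\item $\Prob(|G(\cP)-\E G(\cP)|>s)\le2\exp(-s^2/4m_0)$ for $0\le s\le m_0$.
\item $|\E G(\cP)-\E G(\cP')|\le\|\Lambda-\Lambda'\|$, the total variation norm.
\item Consider the points of an i.i.d.\ sample of size $n$ that fall in a set of probability $p\le1/2$. Their law is at most a universal constant times the law of the Poisson process with the same intensity.
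\end{enumerate}
\end{lemma}

\begin{proof}
Wu's inequality \cite[Proposition 3.1]{Wu} bounds each tail in (i) by $\exp(-\frac s2\log(1+s/m_0))$, which gives the claim. For (ii), obtain both processes by adding points to one with intensity $\Lambda\wedge\Lambda'$. For (iii), the two laws agree given the number $j$ of points. The ratio of the probabilities of $j$ is $\Prob(\mathrm{Poi}(n-np)=n-j)/\Prob(\mathrm{Poi}(n)=n)$, which is bounded by Stirling's formula.
\end{proof}

\subsection{Points far from the decision boundary}

\begin{lemma}\label{far}
There is $\kappa_0(D,\eta,M)$ such that the following holds for $\kappa\ge\kappa_0$, any fixed $\varphi_*\in(0,1)$, and $n$ large. With probability at least $1-n^{-3}$, every point of $D$ is within $\veps/2$ of a sample point, and every binary minimizer vanishes on $\{\varphi\ge\varphi_*\}$.
\end{lemma}

\begin{proof}
Partition $D$ into the Voronoi cells of a maximal $\veps/4$-separated set. These cells have diameter at most $\veps/2$ and $\nu$-measure comparable to $\veps^d$. Put $f_0:=\varphi_*/4M$. By \eqref{degree}, (A3) and Chernoff's bound, two properties hold with probability at least $1-n^{-3}$. The number $n_Q$ of sample points in each cell $Q$ is comparable to $n\veps^d$, and $\sum_{Q}\sigma_i\le-f_0n_Q$ for each cell $Q\subset\{\varphi\ge\varphi_*/2\}$. Choose $\kappa_0$ so that $2\kappa_0\eta(1/2)n_Q\ge4n\veps^d$. This choice does not involve $\varphi_*$.

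Let $u$ be a binary minimizer with $l$ ones in a cell $Q\subset\{\varphi\ge\varphi_*/2\}$. Then
\[
-\sum_{Q}\sigma_iu_i+\frac{2\kappa}{n\veps^d}\sum_{\x_i,\x_j\in Q}\eta_{ij}u_i(1-u_j)\ \ge\ -\sum_Q\sigma_iu_i+\frac{4l(n_Q-l)}{n_Q}\ \ge\ f_0l .
\]
Indeed, the middle expression is at least $-l+2l$ if $l\le n_Q/2$, and at least $f_0n_Q-(n_Q-l)+2(n_Q-l)$ otherwise.

Let $B$ be a union of such cells, let $B^+$ be the union of the cells at distance less than $\veps$ from $B$, and let $V(\cdot)$ count the ones of $u$. Comparing $u$ with $u\1_{D\setminus B}$ in \eqref{cutenergy} gives
\[
f_0V(B)\le\frac{2\kappa}{n\veps^d}\sum_{\x_i\in B,\ \x_j\notin B}\eta_{ij}u_iu_j\le CV(B^+\setminus B).
\]
Thus $V(B^+)\ge(1+c)V(B)$. If $u$ has a one in $\{\varphi\ge\varphi_*\}$, we can start from its cell and iterate $c/\veps$ times without leaving $\{\varphi\ge\varphi_*/2\}$. This gives $n\ge(1+c)^{c/\veps}$, which is false for large $n$ because $\veps\le(\log n)^{-2}$.
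\end{proof}

\section{A local barrier}\label{sec:barrier}

In this section lengths are measured in units of $\veps$. We put $k:=d-1$ and write $x=(x',x_d)\in\R^k\times\R$. A point lies \emph{over} a set $B\subset\R^k$ if $x'\in B$. Balls $B(y,r)$ and $B_r:=B(0,r)$ are open balls of $\R^k$.

\subsection{The local model}

Let
\[
w:=\tfrac1{20},\qquad K(z):=\eta(|z|)\quad(z\in\R^d),\qquad\Psi(s):=\int_{\{|z_d|<s\}}K(z)\,dz,\qquad b_0:=\frac1{\Psi(2w)} .
\]
Fix $b_1\ge b_0$. For $b\in[b_0,b_1]$ define $a=a(b)\in(0,w]$ by
\begin{equation}\label{defa}
b\,\Psi(2a)=1 .
\end{equation}
The function $a(\cdot)$ is Lipschitz, since $\Psi'\ge c$ on $[0,2w]$. Constants in this section depend only on $d,\eta,b_1$.

Let $Z:=B_{3L}\times(-3,3)$. Let $\cP=\{(x_i,\sigma_i)\}$ be a Poisson process on $Z\times\{\pm1\}$ with intensity $\frac N2\varrho_\sigma(x)\,dx$. Given a $C^2$ map $g$ from $Z$ to a Euclidean space, define the weights and the energy
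\[
W_{ij}:=\omega\big(|x_i-x_j|^2+|g(x_i)-g(x_j)|^2\big),\qquad
F(u):=\frac bN\sum_{i,j}W_{ij}|u_i-u_j|-\sum_{i:\,x_{i,d}\ge-2}\sigma_iu_i .
\]
We assume the following, for constants $f,\delta\in(0,1]$ and $L_0$ to be chosen.
\begin{itemize}
\item[\textbf{(H1)}] $|\varrho_\pm-1|\le L^{-1}$ and $\Lip(\varrho_\pm)\le\delta L^{-2}$.
\item[\textbf{(H2)}] $fL^{-2}\le\frac12(\varrho_--\varrho_+)\le2fL^{-2}$.
\item[\textbf{(H3)}] $|\nabla g|\le L^{-1}$ and $|\nabla^2g|\le L^{-2}$.
\item[\textbf{(H4)}] $L\ge L_0$ and $N\ge(\log L)^{4d+9}$.
\end{itemize}
Condition (H2) says that the labels have a very weak preference for the value $0$. The \emph{shifted height} of a point is
\[
S_i:=x_{i,d}-a\sigma_i .
\]
Almost surely these numbers are distinct. A point is \emph{free} if it lies over $B_{2L}$ and $|S_i|\le w$. A binary $v$ is a \emph{subminimizer} if $F(v)\le F(v')$ for every binary $v'\le v$ that differs from $v$ only at free points.

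\begin{proposition}\label{barrier}
There are positive constants $f,\delta,\theta,L_0,c,C$, with $\theta\le w$, such that under (H1)--(H4) the following holds outside an event of probability at most
\begin{equation}\label{failure}
C\exp(-cNL^{d-5})\,\1_{\{d\le4\}}+C(NL)^C\exp(-cN^{1/2}).
\end{equation}
If a subminimizer has no ones with $S_i>w$, then it has no ones with $|x_i'|\le L$ and $S_i>w-\theta$.
\end{proposition}

We prove this through a double obstacle problem. Call a binary $u$ \emph{admissible} if $u_i=\1_{\{S_i\le w\}}$ at all points that are not free. In the rest of this section, a \emph{minimizer} is a minimizer of $F$ among admissible functions. A free point is an \emph{upper contact} of $u$ if $u_i=1$ and $S_i>w-\theta$. It is a \emph{lower contact} if $u_i=0$ and $S_i<-w+\theta$.

Let $v$ be as in the proposition and let $u$ be a minimizer. Then $v\le u$ at points that are not free. Hence $u\vee v$ is admissible and $F(v)\le F(u\wedge v)$. By submodularity, $u\vee v$ is a minimizer. It is thus enough to prove that
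\begin{equation}\label{goal}
\text{no minimizer has an upper contact with }|x_i'|\le L .
\end{equation}
Until Subsection \ref{sec:conclusion}, constants do not depend on $f,\delta,\theta$.

\subsection{Flatness of minimizers}

Let $\beta_0:=N^{-1/(2d+4)}$ and $\beta:=\beta_0+L^{-1}$. By (H4), both $\beta$ and $\beta^{1/2}\log L$ are as small as we wish if $L_0$ is large. Divide $\R^d$ into cubes of side $\beta_0$. Let $\cG_0$ be the event that, in every cube, the number of points of each sign differs from its mean by at most $N\beta_0^{d+1}$. By Bernstein's inequality,
\begin{equation}\label{G0}
\Prob(\cG_0^c)\le CNL^k\exp(-cN^{1/2}).
\end{equation}
On $\cG_0$ every ball of radius $2$ contains at most $C_0N$ points. Moreover, sums are Riemann sums, in the following sense. Fix the signs, and take a bounded Lipschitz function restricted to a convex subset of $Z$ of bounded diameter. Its sum over the points equals its integral against $\frac N2dx$, up to $O(N\beta)$. The same holds for functions of two points, with error $O(N^2\beta)$. We work on $\cG_0$ and use these facts freely. By (H3), $W_{ij}=K(x_i-x_j)+O(L^{-2})$.

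An \emph{inversion} of $u$ is a pair $(i,j)$ with $u_i=1$, $u_j=0$ and $S_i>S_j$. If $u$ is admissible, both points of an inversion are free. Let $I(u)$ be the sum of $W_{ij}$ over all inversions. Applying the identity $|u_i-u_j|=u_j-u_i+2u_i(1-u_j)$ to the pairs with $S_i>S_j$, we get
\begin{equation}\label{calibration}
F(u)=\frac{4b}NI(u)+\sum_i\xi_iu_i,\qquad\xi_i:=\frac{2b}N\sum_jW_{ij}\sign(S_j-S_i)-\sigma_i\1_{\{x_{i,d}\ge-2\}} .
\end{equation}
Let $i$ be free, and consider the first term of $\xi_i$. Up to $O(\beta)$, the points with $\sigma_j=\sigma_i$ contribute $b\int K(z)\sign(z_d)\,dz=0$. The other points contribute $b\int K(z)\sign(z_d+2a\sigma_i)\,dz=b\Psi(2a)\sigma_i=\sigma_i$, by \eqref{defa}. Therefore
\begin{equation}\label{xi}
|\xi_i|\le C\beta\qquad\text{at every free point.}
\end{equation}
This cancellation is the reason for shifting the heights.

For $|y|\le2L-1$, let $\cF(y)$ be the set of free points with $|x_i'-y|\le1/4$. Free points have $|x_d|\le1/10$, so $W_{ij}\ge c$ for any two of them at horizontal distance at most $1/2$. For a minimizer $u$, define its \emph{height} $h$ and its deviation $e$ from a flat front by
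\[
h(y):=-w+2w\,\frac{\#\{i\in\cF(y):u_i=1\}}{\#\cF(y)},\qquad
e(y):=\frac1N\#\big\{i:|x_i'-y|\le2,\ u_i\ne\1_{\{S_i<h(y)\}}\big\}.
\]
Note that $|h|\le w$.

\begin{lemma}\label{flat}
If $\ell\ge1$ and $B(y_0,\ell+10)\subset B_{2L}$, then every minimizer satisfies
\[
\int_{B(y_0,\ell+3)}e(y)\,dy\le C\ell^k(\ell^{-1}+\beta)^{1/2}.
\]
\end{lemma}

\begin{proof}
Replace $u_i$ by $\1_{\{S_i<0\}}$ at the points over $B(y_0,\ell+7)$. The new function is admissible and has no inversions between two such points. The pairs with exactly one such point have total weight at most $CN^2\ell^{k-1}$. By minimality, \eqref{calibration} and \eqref{xi}, the inversions of $u$ over this ball have total weight at most $CN^2\ell^k(\ell^{-1}+\beta)$. Let $N^2J(y)$ be the number of inversions within $\cF(y)$. It follows that
\begin{equation}\label{caccioppoli}
\int_{B(y_0,\ell+6)}J(y)\,dy\le C\ell^k(\ell^{-1}+\beta).
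\end{equation}

Rearrange $u$ on $\cF(y)$ so that its ones occupy the lowest shifted heights. If this changes $2r$ values, then $u$ has at least $r^2$ inversions in $\cF(y)$. By the definition of $h$, the rearranged function differs from $\1_{\{S<h(y)\}}$ at $O(N\beta)$ points. Thus $u$ and $\1_{\{S<h(y)\}}$ differ at no more than $CN(J(y)^{1/2}+\beta)$ points of $\cF(y)$.

If $|y-\bar y|\le1/4$, then $\cF(y)\cap\cF(\bar y)$ contains at least $cN|h(y)-h(\bar y)|-CN\beta$ points with shifted height between $h(y)$ and $h(\bar y)$. Hence
\[
|h(y)-h(\bar y)|\le C\big(J(y)^{1/2}+J(\bar y)^{1/2}+\beta\big).
\]
Now cover the ball of radius $2$ about $y$ by the balls of radius $1/4$ about the points $y+s$, where $s\in(4\sqrt k)^{-1}\mathbb Z^k\cap B_3$. Join each center to $y$ by lattice steps. We obtain $e(y)\le C\sum_sJ(y+s)^{1/2}+C\beta$. The lemma follows from \eqref{caccioppoli} and the Cauchy--Schwarz inequality.
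\end{proof}

The next lemma is a strong maximum principle at bounded distances.

\begin{lemma}\label{contact}
Let $1\le r\le L/10$, $|x_i'|\le3L/2$ and $|y-x_i'|\le r$. If $i$ is an upper contact of a minimizer, then $h(y)\ge w-\exp(Cr)(\theta+\beta)$. If it is a lower contact, then $h(y)\le-w+\exp(Cr)(\theta+\beta)$.
\end{lemma}

\begin{proof}
The two cases are symmetric. Let $l$ be a free one with $S_l\ge w-s$, where $s\ge\beta$. Changing $u_l$ to $0$ cannot lower the energy. By \eqref{calibration} and \eqref{xi},
\[
\sum_{j:\,S_j<S_l}W_{lj}(1-u_j)\le\sum_{j:\,S_j>S_l}W_{lj}u_j+CN\beta\le CNs,
\]
since all ones have $S_j\le w$. So there are at most $CNs$ free zeros within horizontal distance $1/2$ of $l$. This has two consequences for any $\bar y$ with $|\bar y-x_l'|\le1/4$. First, $h(\bar y)\ge w-Cs$. Second, if $C'$ is a large constant and $C's\le w$, there is a free one over $B(\bar y,1/16)$ with $S\ge w-C's$, because that region contains more points than there are zeros.

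Start from $l=i$ and $s=\theta+\beta$. Each use of the second consequence brings us $3/16$ closer to $y$, so after at most $Cr$ steps we can use the first one at $y$. If $C's>w$ at some step, the claim is trivial.
\end{proof}

\subsection{Bending the cloud}

Let $q:=9/10$. Fix a smooth radial probability density $\chi$ on $\R^k$ that is positive exactly on $B_1$. Put $\chi_\ell:=\ell^{-k}\chi(\cdot/\ell)$ and $h_\ell:=h*\chi_\ell$. We now show that $h$ is almost subharmonic away from the lower contacts, and almost superharmonic away from the upper contacts.

\begin{lemma}\label{bending}
There are $c_1,C_1>0$ with the following property. Let $\ell\ge1$, $B(y_0,\ell+10)\subset B_{2L}$ and $0<t\le c_1\theta$, and put $E:=t+(\ell^{-1}+\beta)^{1/2}$. On $\cG_0$, outside an event of probability at most $C_1\exp(-c_1Nt^4\ell^{d-5})$, every minimizer satisfies the following.
\begin{enumerate}[(a)]
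\item If there is no lower contact over $B(y_0,\ell)$, then
\[h_{q\ell}(y_0)\le h_\ell(y_0)-(c_1f-C_1\delta)(\ell/L)^2+C_1E .\]
\item If there is no upper contact over $B(y_0,\ell)$, then
\[h_{q\ell}(y_0)\ge h_\ell(y_0)-C_1(f+\delta)(\ell/L)^2-C_1E .\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\iota=1$ in case (a) and $\iota=-1$ in case (b).

\textbf{Step 1: the deformation.} The integral of $\chi-\chi_q$ over $B_r$ is negative for $0<r<1$ and zero for $r\ge1$. Hence there is a smooth radial $\psi\ge0$, positive exactly on $B_1$, with $\Delta\psi=\chi-\chi_q$. Let $\zeta(x'):=\psi((x'-y_0)/\ell)$. Then $|\nabla^j\zeta|\le C\ell^{-j}$ for $j\le3$, and
\begin{equation}\label{zeta}
\int h\,\Delta\zeta=\ell^{k-2}\big(h_\ell(y_0)-h_{q\ell}(y_0)\big),\qquad\int\Delta\zeta=0,\qquad\int\zeta=\ell^k\int\psi .
\end{equation}
Define
\[
X(x,\sigma):=\Big(-x_d\nabla\zeta(x'),\ \ \zeta(x')+\frac{x_d^2-(\iota w+a\sigma)^2}2\,\Delta\zeta(x')\Big),\qquad
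\Phi(x,\sigma):=(x-\iota tX(x,\sigma),\,\sigma).
\]
For each sign, $X$ is divergence free, and $|X|\le C$ and $|\nabla X|\le C/\ell$ on $Z$. Take $c_1$ small. Then $\Phi$ is injective, moves points by at most $\min(\theta,1/2)$, and has Jacobian $1+O(t^2\ell^{-2})$.

The map $\Phi$ is the identity outside $\mathcal C:=B(y_0,\ell)\times(-3,3)$. Points over $B(y_0,\ell)$ remain over it, because $|\nabla\zeta(x')|\le C\dist(x',\partial B(y_0,\ell))$. By the contraction principle, $\Phi(\mathcal C)$ contains $\mathcal C_0:=B(y_0,\ell)\times[-2,2]$. We write $\Phi\cP$ for the deformed configuration, discarding points that leave $Z$.

Let $u$ be a minimizer as in (a) or (b), and let each point keep its value when it moves. We claim that $u$ is admissible for $\Phi\cP$. For fixed $(x',\sigma)$, the new shifted height is an increasing function of the old one, and it maps $\iota w$ to $\iota w-\iota t\zeta(x')$. So in case (a) the ones still have $S\le w$. The zeros over $B(y_0,\ell)$ had $S\ge-w+\theta$, so they still have $S\ge-w$. Case (b) is symmetric.

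Let $\cE(\cQ)$ be the minimal energy of admissible functions on a configuration $\cQ$. We have shown that
\begin{equation}\label{competitor}
\cE(\Phi\cP)-\cE(\cP)\le U+Y,
\end{equation}
where $U$ and $Y$ are the changes of the two terms of $F$. With tildes for deformed quantities,
\[
U:=\frac bN\sum_{i,j}(\tilde W_{ij}-W_{ij})|u_i-u_j|,\qquad
Y:=\sum_i\sigma_i\big(\1_{\{x_{i,d}\ge-2\}}-\1_{\{\tilde x_{i,d}\ge-2\}}\big).
\]
Here we used that all points that cross the level $-2$ are ones.

\textbf{Step 2: the minimal energy hardly changes.} An edge cut by an admissible function has both ends in $\{|x_d|\le1.1\}$. So $\cE$ depends only on the points with $|x_d|\le2$, and in this step we restrict all configurations to that slab.

Call $\cQ$ \emph{sparse} if every unit ball contains at most $C_0N$ of its points. Subsets of sparse configurations are sparse. Admissibility is a condition on each point separately, so removing a point from a sparse configuration changes $\cE$ by at most $C_2:=1+2b_1\eta(0)C_0$. It follows that
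\[
\bar\cE(\cQ):=\min\big\{\cE(\cQ')+C_2\,\#(\cQ\setminus\cQ'):\ \cQ'\subset\cQ\text{ sparse}\big\}
\]
agrees with $\cE$ on sparse configurations, and changes by at most $C_2$ whenever a point is added. On $\cG_0$, both $\cP$ and $\Phi\cP$ are sparse.

Condition on the points outside $\mathcal C$. The restrictions of $\cP$ and $\Phi\cP$ to $\mathcal C_0$ are Poisson processes whose intensities have mass at most $CN\ell^k$. By (H1) and the estimate on the Jacobian, these intensities differ in total variation by at most $CN\ell^k(t\delta L^{-2}+t^2\ell^{-2})$. Apply Lemma \ref{poisson}(ii), and apply Lemma \ref{poisson}(i) to each process with $s=Nt^2\ell^{k-2}$. On $\cG_0$, outside an event of probability $4\exp(-cNt^4\ell^{k-4})$, we get
\begin{equation}\label{invariance}
\cE(\Phi\cP)-\cE(\cP)\ge-CtN\ell^{k-2}\big(t+\delta(\ell/L)^2\big).
\end{equation}

\textbf{Step 3: the term $Y$.} For fixed $(x',\sigma)$, the heights that cross the level $-2$ form an interval of signed length $\iota tX_d((x',-2),\sigma)+O(t^2\ell^{-2})$. The function $X_d((\cdot,-2),\sigma)$ is $\zeta$ plus a bounded multiple of $\Delta\zeta$. By \eqref{zeta} and (H1), $\int\varrho_\sigma(x',-2)\Delta\zeta\,dx'=O(\ell^{k-2}\beta)$. This determines $\E Y$. We apply Lemma \ref{poisson}(i) to $Y$ with the same $s$. Outside an event of probability $2\exp(-cNt^4\ell^{k-4})$,
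\begin{equation}\label{force}
Y=-\iota tN\int\zeta(x')\,\frac{\varrho_--\varrho_+}2(x',-2)\,dx'+O\big(tN\ell^{k-2}(t+\beta)\big).
\end{equation}
The exceptional events in Steps 2 and 3 do not depend on $u$.

\textbf{Step 4: the change of a weight.} Consider two points $(x,\sigma)$ and $(\bar x,\bar\sigma)$, and put $z:=x-\bar x$ and $m:=(x+\bar x)/2$. Their weight can change only if $|z|\le2$. In that case Taylor's formula at $m'$ gives, with errors $O(\ell^{-3})$,
\begin{align*}
X'(x,\sigma)-X'(\bar x,\bar\sigma)&\simeq-z_d\nabla\zeta(m')-m_d\nabla^2\zeta(m')z',\\
X_d(x,\sigma)-X_d(\bar x,\bar\sigma)&\simeq\nabla\zeta(m')\cdot z'+\big(m_dz_d-\iota aw(\sigma-\bar\sigma)\big)\Delta\zeta(m').
\end{align*}
When we take the scalar product with $z$, the terms containing $\nabla\zeta$ cancel. This is the purpose of the bending. Hence, for any $y$ with $|y-x'|\le1$, we have $z\cdot(X(x,\sigma)-X(\bar x,\bar\sigma))=\Theta_y+O(\ell^{-3})$, where
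\[
\Theta_y:=m_d\big(z_d^2\,\Delta\zeta(y)-z'\cdot\nabla^2\zeta(y)z'\big)-\iota aw(\sigma-\bar\sigma)z_d\,\Delta\zeta(y)=O(\ell^{-2}).
\]
Since $|X(x,\sigma)-X(\bar x,\bar\sigma)|\le C/\ell$, the quantity $|z|^2$ changes by $-2\iota t\Theta_y+O(t\ell^{-3}+t^2\ell^{-2})$.

By (H3), the vector $g(x)-g(\bar x)$ has length $O(L^{-1})$ and changes by $O(tL^{-2}+tL^{-1}\ell^{-1})$. Its squared length is therefore $O(L^{-2})$ and changes by $O(t\ell^{-3})$. As $\omega\in C^2$, we conclude that
\begin{equation}\label{weight}
\tilde W-W=-2\iota t\,\omega'(|z|^2)\,\Theta_y+O(t\ell^{-3}+t^2\ell^{-2}).
\end{equation}

\textbf{Step 5: the term $U$.} Insert $1=\int\chi(x_i'-y)\,dy$ in the sum defining $U$. This gives $U=\int U(y)\,dy$, where $U(y)=0$ outside $B(y_0,\ell+3)$. In $U(y)$ we use \eqref{weight}, replace $u$ by the flat front $\1_{\{S<h(y)\}}$, and replace the sum by an integral. The total error is
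\[
O\big(tN\ell^{-2}(t+\ell^{-1}+e(y)+\beta)\big).
\]

We compute the integral. Fix $z,\sigma,\bar\sigma$. The shifted heights of the two points differ by $s:=z_d-a(\sigma-\bar\sigma)$. The flat front separates them when $m_d$ lies in the interval of length $|s|$ centered at $h(y)+a(\sigma+\bar\sigma)/2$. The function $\Theta_y$ is affine in $m_d$, so integrating over this interval amounts to evaluating at its center and multiplying by $|s|$. By rotational symmetry in $z'$, we may replace $z'\cdot\nabla^2\zeta(y)z'$ by $z_1^2\Delta\zeta(y)$. The integral is thus
\[
\iota tN\,\big(\gamma\,h(y)+\gamma'\big)\,\Delta\zeta(y),\qquad
\gamma:=-\frac b2\sum_{\sigma,\bar\sigma}\int\omega'(|z|^2)(z_d^2-z_1^2)\,|s|\,dz,
\]
where $\gamma'$ does not depend on $y$ or $u$. Since $2\omega'(|z|^2)z_j=\partial_jK(z)$, integration by parts gives
\[
\gamma=\frac b4\sum_{\sigma,\bar\sigma}\int K(z)\,z_d\sign(s)\,dz
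=\frac b4\sum_{\sigma,\bar\sigma}\int_{\{|z_d|>a|\sigma-\bar\sigma|\}}K(z)|z_d|\,dz\in[c,C].
\]
Now integrate in $y$. By \eqref{zeta} the term with $\gamma'$ disappears, and Lemma \ref{flat} controls the error. We obtain
\begin{equation}\label{tension}
U=\iota tN\ell^{k-2}\gamma\,\big(h_\ell(y_0)-h_{q\ell}(y_0)\big)+O(tN\ell^{k-2}E).
\end{equation}

Finally, combine \eqref{competitor}, \eqref{invariance}, \eqref{force} and \eqref{tension}, and divide by $tN\ell^{k-2}$. By (H2), there is a number $\bar f$ between $f\int\psi$ and $2f\int\psi$ such that
\[
\iota\Big[\gamma\big(h_\ell(y_0)-h_{q\ell}(y_0)\big)-\bar f\,(\ell/L)^2\Big]\ge-C\big(E+\delta(\ell/L)^2\big).
\]
This proves both (a) and (b).
\end{proof}

\subsection{Proof of Proposition \ref{barrier}}\label{sec:conclusion}

\textbf{Scales and probabilities.} Let $r_0\ge1$ and $t_*\le\min(c_1\theta,1/9)$ be constants to be chosen. Put $\ell_j:=q^jL/20$ and $t_j:=t_*j^{-2}$. Let $j_*\le C\log L$ be the last index with $\ell_j\ge r_0$. For $1\le j\le j_*$, apply Lemma \ref{bending} with $\ell=\ell_j$ and $t=t_j$ at every point of a $t_j\ell_j$-net of the closed ball of radius $3L/2$. The net has at most $C(j^2q^{-j}/t_*)^k$ points.

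In this paragraph constants may depend on $t_*$. If $d\le4$, then $Nt_j^4\ell_j^{d-5}\ge cNL^{d-5}q^{-j/2}$. The failure probabilities then sum to at most $C\exp(-cNL^{d-5})$ when $NL^{d-5}\ge1$, and otherwise there is nothing to prove. If $d\ge5$, then $Nt_j^4\ell_j^{d-5}\ge cN(\log L)^{-8}\ge cN^{1/2}$, and there are at most $CL^C$ events. Together with \eqref{G0}, this gives \eqref{failure}. We now assume that $\cG_0$ holds and that no exceptional event occurs.

Moving the center by $t_j\ell_j$ changes $h_{\ell_j}$ and $h_{\ell_{j+1}}$ by at most $Ct_j$. Also $(1+t_j)\ell_j\le\ell_{j-1}$. So (a) and (b) hold with $\ell=\ell_j$ at \emph{every} center $|y_0|\le3L/2$, provided that the relevant contacts are absent over $B(y_0,\ell_{j-1})$, and that $C_1E$ is replaced by
\[
E_j:=C\big(t_j+\ell_j^{-1/2}+\beta^{1/2}\big).
\]
These errors are summable:
\begin{equation}\label{sumE}
\sum_{j\le j_*}E_j\le C\big(t_*+r_0^{-1/2}+\beta^{1/2}\log L\big),
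\end{equation}
where $C$ depends only on $d,\eta,b_1$.

\textbf{Choice of constants.} Let
\[
c_2:=\inf_{|y|\le3/2}\int\min\big(\chi,\chi(\cdot-y)\big)\in(0,1].
\]
Choose $f\le1$ with $2C_1f\le wc_2$, and put $\delta:=\min(f,c_1f/2C_1)$. Choose $\alpha>0$ with
\[
2\alpha<wc_2,\qquad\alpha<\tfrac12c_1f(q/20)^2 .
\]
Then choose, in this order, $r_0$ large, $\theta$ small, $t_*$ small and $L_0$ large. We do so in such a way that \eqref{sumE} is at most $\alpha/2$, and that the error in Lemma \ref{contact} with $r=2r_0$ is at most $\alpha/2$.

Let $u$ be a minimizer. We identify contacts with their horizontal positions, and consider only those with $|y|\le3L/2$ as centers. By Lemma \ref{contact}, $h_{\ell_{j_*+1}}\ge w-\alpha/2$ at an upper contact and $h_{\ell_{j_*+1}}\le-w+\alpha/2$ at a lower contact. Fix $1\le j\le j_*$, and sum (a) or (b) over the scales $\ell_j,\dots,\ell_{j_*}$, using $\sum_i(\ell_i/L)^2\le1$. If $y_+$ is an upper contact with no lower contact over $B(y_+,\ell_{j-1})$, then
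\begin{equation}\label{up}
h_{\ell_j}(y_+)\ge w-\alpha+\tfrac12c_1f(\ell_j/L)^2 .
\end{equation}
If $y_-$ is a lower contact with no upper contact over $B(y_-,\ell_{j-1})$, then
\begin{equation}\label{down}
h_{\ell_j}(y_-)\le-w+\alpha+wc_2 .
\end{equation}

\textbf{There is no contact.} Suppose that $y_+$ is an upper contact with $|y_+|\le L$. For $j=1$ the right side of \eqref{up} exceeds $w$, while $h\le w$. So there is a lower contact $y_-$ with $r:=|y_+-y_-|<\ell_0$.

If one member of the pair has a contact of the opposite type at distance less than $qr$, replace the other member by that contact, update $r$, and repeat. This process stops, because there are finitely many points. All the contacts it visits satisfy $|y|\le L+\ell_0/(1-q)=3L/2$. We end with a pair $y_+,y_-$ at some distance $r<\ell_0$, neither of which has an opposite contact at distance less than $qr$.

If $r\le2r_0$, Lemma \ref{contact} gives both $h(y_+)\ge w-\alpha/2$ and $h(y_+)\le-w+\alpha/2$, which is impossible. If $r>2r_0$, choose $j$ with $q^3r<\ell_j\le q^2r$. Then $1\le j\le j_*$ and $\ell_{j-1}\le qr$, so \eqref{up} and \eqref{down} apply. They give
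\[
\big(w-h_{\ell_j}(y_+)\big)+\big(w+h_{\ell_j}(y_-)\big)\le2\alpha+wc_2<2wc_2 .
\]
On the other hand, $w-h$ and $w+h$ are nonnegative with sum $2w$, and $r/\ell_j<q^{-3}<3/2$. So the left side is at least
\[
2w\int\min\big(\chi_{\ell_j}(\cdot-y_+),\chi_{\ell_j}(\cdot-y_-)\big)\ge2wc_2 .
\]
This contradiction proves \eqref{goal} and the proposition. \qed

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Take $\kappa_0\ge Mb_0$ large enough for Lemma \ref{far}. Let $f,\delta,\theta,L_0$ be given by Proposition \ref{barrier} with $b_1=\kappa M$. Constants now depend on $D,\eta,M,\kappa$. We will use a large constant $\tau_0$ and a small constant $\varphi_*\le1/4M$, and $n$ is large in terms of both.

\subsection{Barriers along the level sets of $\varphi$}

We first replace the labels by larger ones with a regular law. Realize the labels by independent uniform variables $U_i$, with $\sigma_i=1$ if and only if $U_i<\mu(\x_i)$. Define $\bar\sigma_i\in\{\pm1\}$ by
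\[
\bar\sigma_i=1\iff U_i<\tfrac12\big(1-\varphi(\x_i)/M\big).
\]
By (A3), $\bar\sigma_i\ge\sigma_i$ wherever $\varphi\ge0$. The global version of the shifted height is
\[
T_i:=\frac{\varphi(\x_i)}{\veps}-a\big(\kappa\rho(\x_i)\big)\,|\nabla_D\varphi(\x_i)|\,\bar\sigma_i .
\]
It satisfies $|T_i-\varphi(\x_i)/\veps|\le M$.

Let $z\in D$ have $\varphi(z)=\tau\veps$, where $\tau_0\le\tau\le2\varphi_*/\veps$. Define $L=L(\tau)$ by
\begin{equation}\label{defL}
fL^{-2}=\frac{2\tau\veps}{3M}.
\end{equation}
Then $\veps L^2=C/\tau$ is small if $\tau_0$ is large, and $L$ is large if $\varphi_*$ is small.

Identify the tangent space at $z$ with $\R^d$ so that $\nabla_D\varphi(z)$ points in the direction of $x_d$. Near $z$, the set $D$ is parametrized by $\Gamma(x)=z+\veps(x,g(x))$, where $g(0)=0$, $\nabla g(0)=0$ and $|\nabla^2g|\le C\veps$. For a domain, $g$ is absent. For $|x|\le4L$,
\begin{equation}\label{taylor}
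\varphi(\Gamma(x))/\veps=\tau+|\nabla_D\varphi(z)|\,x_d+O(1/\tau).
\end{equation}
In particular, $\varphi>0$ on $\Gamma(Z)$.

Consider the sample points in $\Gamma(Z)$, in the coordinates $x$ and with the signs $\bar\sigma_i$. Their intensity is $\frac N2\varrho_\sigma(x)\,dx$, where
\[
N:=n\veps^d\rho(z),\qquad
\varrho_\sigma(x):=\frac{\rho(\Gamma(x))}{\rho(z)}\sqrt{\det(\mathrm{Id}+\nabla g^T\nabla g)}\ \Big(1-\sigma\frac{\varphi(\Gamma(x))}M\Big).
\]
We have $\Lip(\varrho_\pm)\le C\veps$ and $|\varrho_\pm-1|\le C\veps L+CL^{-2}$. By \eqref{taylor}, $\frac12(\varrho_--\varrho_+)=\frac{\tau\veps}M(1+O(1/\tau))$. Hence (H1)--(H3) hold for suitable $\tau_0$ and $\varphi_*$. Condition (H4) follows from \eqref{degree} and $L\le n$.

Put $b:=\kappa\rho(z)\in[b_0,b_1]$. Then $b/N=\kappa/(n\veps^d)$ and $W_{ij}=\eta_{ij}$. By \eqref{taylor} and the Lipschitz continuity of $a(\kappa\rho)|\nabla_D\varphi|$, every sample point with $|x_i|\le4L$ satisfies
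\begin{equation}\label{TS}
T_i=\tau+|\nabla_D\varphi(z)|\,S_i+O(1/\tau).
\end{equation}

Every binary minimizer $v$ of \eqref{cutenergy} restricts to a subminimizer of this local model. Indeed, all graph neighbors of a free point lie in $\Gamma(Z)$. So changing $v$ to some $v'\le v$ at free points changes $F$ by the change in \eqref{cutenergy} plus $\sum_i(\bar\sigma_i-\sigma_i)(v_i-v_i')$. Both terms are nonnegative.

Call $z$ \emph{bad} if the conclusion of Proposition \ref{barrier} fails in this chart. The set $\Gamma(Z)$ has diameter at most $C\sqrt\veps$, so Lemma \ref{poisson}(iii) applies. If $d\le4$, then \eqref{defL} gives $NL^{d-5}\ge cA\tau^{(5-d)/2}\ge cA\tau^{1/2}$, with $A$ as in \eqref{degree}. Therefore, in every dimension,
\begin{equation}\label{bad}
\Prob(z\text{ is bad})\le C\exp(-cA\tau^{1/2})+\exp(-c(\log n)^2).
\end{equation}

Let $\theta':=\theta/16M$. For each $\tau\in\theta'\mathbb Z\cap[\tau_0,2\varphi_*/\veps]$, fix a maximal $\veps L(\tau)/2$-separated subset $\mathcal Z_\tau$ of $\{x\in D:\varphi(x)=\tau\veps\}$. These sets have at most $n^C$ points altogether. Since $\veps L(\tau)=C(\veps/\tau)^{1/2}$, a ball of radius $C\tau\sqrt\veps$ contains at most $C\tau^{3d/2}$ points of $\mathcal Z_\tau$.

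\subsection{Sliding the barriers}

\begin{lemma}\label{slide}
Assume the event of Lemma \ref{far}. Suppose that a binary minimizer has a one at $\x_i$, with $T_i\ge\tau_0+M+1$. Then there are $\tau\ge T_i-M-1$ and a bad point $z\in\mathcal Z_\tau$ with $|z-\x_i|\le C\tau\sqrt\veps$.
\end{lemma}

\begin{proof}
By Lemma \ref{far}, $\varphi(\x_i)<\varphi_*$. Choose $\tau\in\theta'\mathbb Z$ within $\theta'$ of
\[
T_i-|\nabla_D\varphi(\x_i)|\,(w-\theta/2).
\]
Then $|\tau-T_i|\le M+1$ and $\tau\in[\tau_0,2\varphi_*/\veps]$. By (A2), the level set $\{\varphi=\tau\veps\}$ passes within $C\veps$ of $\x_i$. So some $z\in\mathcal Z_\tau$ has $|z-\x_i|\le\veps L/2+C\veps\le\veps L$. We have $|\nabla_D\varphi(z)|\ge1/M$, and $|\nabla_D\varphi(z)|=|\nabla_D\varphi(\x_i)|+O(1/\tau)$. Hence, if $\tau_0$ is large, \eqref{TS} shows that in the chart at $z$
\[
|x_i'|\le L,\qquad|S_i-(w-\theta/2)|\le\theta/4 .
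\]
If $z$ is bad, we are done. Otherwise the minimizer must have a one at some $\x_j\in\Gamma(Z)$ with $S_j>w$. By \eqref{TS},
\[
T_j\ge T_i+\frac{\theta}{8M},\qquad|\x_j-\x_i|\le C\sqrt\veps .
\]
Repeat the argument from $\x_j$. The value of $T$ increases at each step and the sample is finite, so we eventually find a bad point, at some level $\tau$. This takes at most $C\tau$ steps, each of length at most $C\sqrt\veps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x\in D$ and $s:=\varphi(x)/\veps$, and suppose that $s$ exceeds a large constant. Assume the event of Lemma \ref{far}. If $x\in\cW$, then by Subsection \ref{sec:cuts} some binary minimizer has a one within distance $\veps/2$ of $x$. At that point $T_i\ge s-2M$. By Lemma \ref{slide}, there is a bad point of $\mathcal Z_\tau$, for some $\tau\ge s/2$, within distance $C\tau\sqrt\veps$ of $x$. Summing \eqref{bad} and using $A\ge1$, we get
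\[
\Prob(x\in\cW)\le n^{-2}+\sum_{\tau\in\theta'\mathbb Z,\ \tau\ge s/2}C\tau^{3d/2}\exp(-cA\tau^{1/2})\le n^{-2}+C\exp(-cs^{1/2}).
\]
By symmetry, and after enlarging $C$,
\begin{equation}\label{pointwise}
\Prob(x\in\cW)\le n^{-2}+C\exp\big(-c\,|\varphi(x)/\veps|^{1/2}\big)\qquad\text{for every }x\in D .
\end{equation}
Integrate \eqref{pointwise} against $d\nu$ and against $|2\mu-1|\,d\nu\le M|\varphi|\,d\nu$. Since $\nu(\{|\varphi|\le s\veps\})\le Cs\veps$ for all $s>0$, the two integrals are at most $C\veps$ and $C\veps^2$. With \eqref{excess}, this proves part (1).

In part (2) we have $A\ge\log n$. By \eqref{bad} and a union bound, there is a constant $\tau_1$ such that, with probability at least $1-n^{-3}$, no set $\mathcal Z_\tau$ with $\tau\ge\tau_1$ contains a bad point. The argument above then shows that $\varphi\le C\veps$ on $\cW$. By symmetry, $\cW\subset\{|\varphi|\le C\veps\}$ with probability at least $1-4n^{-3}$. By (A2), this set lies within $C\veps$ of $\Sigma$.
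\end{proof}

\section{Proof of Theorem \ref{lower}}\label{sec:lower}

Let $\rho$ be constant. Fix $z_0\in D$ and a small $r>0$. Let $\varphi_0$ be a smooth non-decreasing function of $|x-z_0|$ that equals $|x-z_0|^2-r^2$ on $B(z_0,2r)$ and is constant outside $B(z_0,3r)$. We may assume that $|\varphi_0|\le1/4$. Then $\varphi_0$ satisfies (A2) for large $M$, and its zero set $\Sigma_0$ in $D$ is a closed hypersurface.

For small $h>0$, choose $3\sqrt h$-separated points $z_1,\dots,z_J\in\Sigma_0$ with $J\ge ch^{-(d-1)/2}$. Let $\phi:\R^m\to[0,1]$ be smooth, supported in the unit ball and equal to $1$ on the ball of radius $1/2$. Let $\Upsilon:\R\to[0,1]$ be smooth, supported in $[-3,3]$ and equal to $1$ on $[-2,2]$. For $s\in\{\pm1\}^J$ put
\[
\varphi_s:=\varphi_0+h\sum_js_j\,\phi\Big(\frac{\cdot-z_j}{\sqrt h}\Big),\qquad
1-2\mu_s:=\varphi_0+(\varphi_s-\varphi_0)\,\Upsilon(\varphi_0/h).
\]
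The perturbation $\varphi_s-\varphi_0$ is bounded in $C^2$ and small in $C^1$. We have $1-2\mu_s=\varphi_s$ where $|\varphi_0|\le2h$, and elsewhere the ratio of these two functions lies in $[1/3,3]$. The functions $\mu_s$ are uniformly Lipschitz with values in $[1/4,3/4]$. So all these distributions belong to $\mathfrak P(M)$ if $M$ is large in terms of $D$.

Changing one sign $s_j$ changes $\mu_s$ by at most $h$, on a set of measure at most $Ch^{(d+1)/2}$. The Kullback--Leibler divergence between the two laws of the sample is therefore at most
\begin{equation}\label{KL}
Cnh^{(d+5)/2}.
\end{equation}

\textbf{Part (1).} Take $h=cn^{-2/(d+5)}$ with $c$ small. By \eqref{KL} and Pinsker's inequality, two laws that differ in one sign are within $1/2$ in total variation. The disjoint sets
\[
D_j:=\{x\in D:|x-z_j|\le\sqrt h/2,\ |\varphi_0(x)|\le h/2\}
\]
have measure at least $ch^{(d+1)/2}$. On $D_j$ we have $|1-2\mu_s|\ge h/2$ and $u_B=\1_{\{s_j=-1\}}$. Hence, for $x\in D_j$, the average over $s$ of $\E|\hat u(x)-u_B(x)|$ is at least $1/4$. By \eqref{excess}, the average excess risk is at least $cJh^{(d+1)/2}h\ge ch^2$.

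\textbf{Part (2).} Take $h=c(\log n/n)^{2/(d+5)}$, and consider the $J$ vectors $s$ with exactly one negative entry. If $c$ is small, the divergences between the corresponding laws are at most $\frac14\log J$, by \eqref{KL}. By Fano's inequality \cite[Chapter 2]{Ts09}, any estimator of $s$ fails with probability at least $1/2$ for one of these vectors. The values $u_B(z_1),\dots,u_B(z_J)$ determine $s$. So for one of these vectors, with probability at least $1/2$, we have $\hat u(z_j)\ne u_B(z_j)$ for some $j$. Since $|\varphi_s(z_j)|=h$, that point is at distance at least $h/M$ from the decision boundary.

\textbf{Part (3).} Take $1-2\mu=\varphi_0$ and $h=n^{-1/d}$. Choose at least $ch^{-(d-1)}$ points of $\Sigma_0$ that are $3h$-separated. Let $z$ be one of them. With probability at least $c$, the ball $B(z,5h)$ contains exactly one sample point, and this point lies in $B(z,h)$. In that case $D\cap B(z,h)$ lies in a single Voronoi cell, so $\hat u$ is constant on it. Each of the sets $\{\varphi_0\ge ch\}$ and $\{\varphi_0\le-ch\}$ fills a fixed fraction of $D\cap B(z,h)$. This ball therefore contributes at least $ch^{d+1}$ to \eqref{excess}. Summing over $z$, the expected excess risk is at least $ch^2=cn^{-2/d}$. \qed

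\end{document}
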